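# Recruitment prediction for multi-centre clinical trials with arbitrary opening times and rate distribution: finite-sample analysis and optimal intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mountain and Sherlock found the limiting law of the coverage of plug-in recruitment quantiles when all centres open together and their rates are gamma distributed. We remove both assumptions and replace the limit by a finite-sample bound. Centres may open at any times before or after the census, the horizon is unrestricted, and the rates need only have a finite variance. We construct a predictor of the time to reach a recruitment target whose coverage error, under a third moment, is $O(n^{-1/2})$ uniformly over schedules and targets, where $n$ is the expected recruitment at the census. This answers a question left open by those authors. Under a moment of order $2+\kappa$, $0<\kappa\le1$, the error is $O(n^{-\kappa/2})$, and no predictor of root-$n$ accuracy has a better worst-case rate. Under the gamma model, the limiting law of our predictor's conditional coverage is the best possible in convex order.

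**Keywords:** Berry–Esseen bound; Clinical trial recruitment; Conditional coverage; Mixed Poisson process; Prediction interval; Staggered opening.

## 1 Introduction

Partway through a multi-centre trial, the sponsor usually needs to forecast either the number of patients recruited in a further period (Objective One) or the time needed to recruit a further number of patients (Objective Two). By then the centres have been open for different lengths of time, and some have yet to open.

The standard model, due to Anisimov and Fedorov (2007), gives each centre a Poisson process with a gamma-distributed rate. Unequal opening times are handled by moment matching with the parameters held fixed (Anisimov, 2011; Anisimov and Henderson, 2026). Urbas et al. (2022) allow for parameter uncertainty by Bayesian computation, and Johnson (2020) uses pivots at the level of the whole study.

The closest work to ours is Mountain and Sherlock (2022), henceforth MS. Their Theorem 1 shows that, as the number of centres grows, the true probability of falling below a plug-in quantile has a non-degenerate limit. It assumes a common opening time, gamma rates and a bounded horizon, and it gives no rate for this convergence. MS support an extension to unequal opening times by simulation. They leave open Objective Two when centres open after the census. Tian et al. (2022) prove a similar failure of plug-in prediction for failure counts, and Zhang (2005) gives first-order information bounds for estimating sums of i.i.d. random effects.

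We prove a version of the MS theorem, with an error bound, for every opening schedule, every horizon and every rate distribution of finite variance. We then give calibrated predictors for both objectives. Finally, we show that neither the order of their coverage error nor the dispersion of their conditional coverage can be improved.

Section 2 defines the predictors and Section 3 states the results. Section 4 compares the theory with the simulations of MS, and Section 5 discusses its limits. The main proofs are in the appendices.

### 1.1 Notations

The census is at time $0$. Centre $c=1,\dots,C$ opens at a known time $o_c\in\mathbb R$ and stays open. Its exposures before the census and during $(0,s]$ are
$$t_c=(-o_c)_+,\qquad w_c(s)=\{s-(o_c)_+\}_+ .$$
Let $W(s)=\sum_c w_c(s)$, and let $C_0\ge1$ be the number of centres with $t_c>0$. Centre $c$ has $N_c$ recruits at the census. The recruitment in $(0,t^+]$ is $N_\bullet^+$, and $T^+$ is the time taken to obtain $n_\bullet^+\ge1$ further recruits.

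We write $Z\sim\mathsf N(0,1)$ and $z_p=\Phi^{-1}(p)$. The Kolmogorov and Wasserstein-1 distances between laws are $d_K$ and $d_W$.

## 2 Model and prediction set up

### 2.1 Model, data and estimation

The rates $\lambda_c\geq0$ are independent draws from a distribution $G$ with mean $m>0$ and variance $m\tau$. Given the rates, the centres recruit as independent Poisson processes. For $G=\mathsf{Gam}(\alpha,\beta)$ we have $m=\alpha/\beta$ and $\tau=1/\beta$. Put
$$\Lambda(s)=\sum_c\lambda_cw_c(s),\qquad n=m\sum_ct_c,\qquad \varepsilon=\mathbb E\left[\frac{\lambda_1^2}{m^2}\min\left\{1,\frac{\lambda_1}{m\sqrt n}\right\}\right].$$
For fixed $G$, $\varepsilon\to0$ as $n\to\infty$. Also $\varepsilon\le n^{-\kappa/2}\,\mathbb E(\lambda_1/m)^{2+\kappa}$ for $0<\kappa\le1$.

For $u\ge0$ define
$$h_c(u)=\frac1{1+ut_c},\qquad X(u)=\sum_ct_ch_c(u),\qquad \hat m(u)=\frac{\sum_ch_c(u)N_c}{X(u)}.$$
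This is the credibility-weighted mean of Bühlmann and Straub (1970). We set $\hat m=\hat m(\hat\tau)$, where $\hat\tau$ is obtained in one of two ways. Fix a constant $B\ge2$.

* **(MM)** $G$ is arbitrary and, with $\bar m=\sum_c N_c/\sum_c t_c$,
$$\hat\tau=\left\{\frac{\sum_cN_c(N_c-1)}{\bar m\sum_ct_c^2}-\bar m\right\}_+ .$$
* **(ML)** $G$ is gamma, $C_0\le Bn$, and $\hat\tau=1/\hat\beta$. Here $(\hat\alpha,\hat\beta)$ maximises the Poisson-gamma likelihood, with the Poisson limit $\hat\tau=0$ allowed.

When an estimate does not exist, the predictions may be defined arbitrarily.

### 2.2 Prediction

Suppressing arguments on the right, let
$$V_0(u,s)=u\sum_cw_c^2h_c,\qquad V_1(u,s)=V_0+\frac{(\sum_cw_ch_c)^2}{X},$$
$$\hat v_0(s)=\hat\tau\sum_cw_c^2h_c(\hat\tau)^2(\hat m+\hat\tau N_c),\qquad \hat v_1(s)=\hat mV_1(\hat\tau,s).$$
For $j\in\{0,1\}$, let $\widetilde N(s)$ be a mixed Poisson variable whose mixing distribution is gamma with mean $\hat mW(s)$ and variance $\hat v_j(s)$. Zero variance means a point mass. The predicted quantiles of $N_\bullet^+$ and $T^+$ are
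$$\hat q_p=\min\{q:\mathbb P(\widetilde N(t^+)\le q)\ge p\},\qquad \hat r_p=\inf\{s:\mathbb P(\widetilde N(s)\ge n^+_\bullet)\ge p\}.$$
We call $j=0$ the *plug-in* predictor and $j=1$ the *corrected* predictor. Both need only negative binomial probabilities.

## 3 Finite-sample analysis and methodology

### 3.1 Arbitrary opening times

The first lemma shows that, under (ML), the plug-in predictor is the one studied by MS. It also explains the choice of $V_1$. Parts (ii) and (iii) are familiar in credibility theory.

**Lemma 1.**

(i) Under (ML), $\hat\alpha/\hat\beta=\hat m$.

(ii) Under (ML), the plug-in posterior of $\Lambda(s)$ has mean $\hat mW(s)$ and variance $\hat v_0(s)$.

(iii) For every $G$, $\hat m(\tau)W(s)-\Lambda(s)$ has mean $0$ and variance $mV_1(\tau,s)$.

*Proof.* With $\alpha$ fixed, the score for $\log m$ is $\sum_c h_c(1/\beta)(N_c-mt_c)$, which gives (i).

The posterior of $\lambda_c$ is $\mathsf{Gam}(\hat\alpha+N_c,\hat\beta+t_c)$, which gives the variance in (ii). Its mean is $\hat m+\hat\tau h_c(\hat\tau)(N_c-\hat mt_c)$. The second terms sum to zero, and $w_c=s$ whenever $t_c>0$. This gives the mean in (ii).

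For (iii), let $Q=\sum_c w_c^2$. Since $1-h_c=ut_ch_c$, we have $\sum_c w_ch_c=W-usX$ and $\sum_c w_c^2h_c=Q-us^2X$. Hence
$$V_1(u,s)=W^2/X+u(Q-2sW).\tag{1}$$
Now use $\mathsf{Var}[\hat m(\tau)]=m/X(\tau)$, $\mathsf{Cov}[\hat m(\tau),\Lambda]=m\tau s$ and $\mathsf{Var}[\Lambda]=m\tau Q$. ∎

We assume that
$$m\max_ct_c\le B,\qquad \tau/m\le B,\qquad 1/B\le p\le1-1/B.\tag{2}$$
For the plug-in predictor only, we also assume $\tau/m\ge1/B$. For a fixed non-degenerate $G$, level $p$ and trial start date, these conditions hold for some $B$ whatever the schedule.

For Objective One let $s=t^+$. For Objective Two let $s$ solve $mW(s)=n_\bullet^+$. In both cases put
$$\mu=mW(s),\qquad a^2=\frac{V_1(\tau,s)}{W(s)},\qquad b_j^2=1+\frac{V_j(\tau,s)}{W(s)}.$$
As in the proofs and simulations of MS, the *conditional coverage* $P_p$ is the probability of $\{N_\bullet^+\le\hat q_p\}$, or of $\{T^+\le\hat r_p\}$, given the data and the true rates.

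**Theorem 1.** There is a constant $K$, depending only on $B$, such that under (MM) or (ML), for both objectives and $j=0,1$,
$$d_W\big(P_p,\ \Phi\{aZ+b_jz_p\}\big)\le K(\varepsilon+\mu^{-1/2}).$$
Moreover, $K^{-1}\mu/n\le a^2\le K\mu/n$.

**Corollary 1.** Fix $G$ and $B$, and let $n,\mu\to\infty$ in any manner. Let $q_p$ and $r_p$ be the quantiles given the true rates.

(i) Both $\hat q_p/q_p-1$ and $\hat r_p/r_p-1$ are $O_P(n^{-1/2}+\mu^{-1/2})$.

(ii) If $j=1$, or if $j=0$ and $C\le Bn$, the ratio of the predicted to the true interval width is $b_j\{1+o_P(1)\}$. Here the width of a time interval $[r,r']$ is $W(r')-W(r)$.

Theorem 1 and the remaining results of this subsection are proved in Appendix A.

Suppose that no centre opens after the census. Then $W(s)=Cs$ and
$$a^2=\frac s{t^*},\qquad b_0^2=1+\frac{s}{1/\tau+t^*},\qquad\text{where } t^*=\frac{\sum_ct_ch_c(\tau)}{\sum_ch_c(\tau)}.\tag{3}$$
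If every $t_c$ equals $t$, then $t^*=t$ and we recover all of Theorem 1 of MS, now with error $O(C^{-1/2})$. (One ratio is inverted in the last display of their statement; their proof agrees with (3).) In general, the dispersion of the coverage is governed by $\mu/n$, the ratio of expected future to expected past recruitment.

Since $b_1^2=1+a^2$, the approximating law has mean $\Phi(z_pb_j/b_1)$, which equals $p$ when $j=1$. For Objective Two we can also remove the term $\mu^{-1/2}$.

**Theorem 2.** Under (MM) or (ML), the corrected predictor satisfies
$$|\mathbb P(N_\bullet^+\le\hat q_p)-p|\le K(\varepsilon+\mu^{-1/2}),\qquad |\mathbb P(T^+\le\hat r_p)-p|\le K\varepsilon$$
for every schedule satisfying (2), every $t^+>0$ and every $n_\bullet^+\ge1$. The constant $K$ depends only on $B$.

The second inequality answers the open question of MS. It places no limit on the number of centres yet to open. The first needs a term in $\mu$, because the coverage tends to $1$ as $t^+\to0$.

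We can also justify the proposal of MS for unequal opening times. They match the posterior of $\sum_c\lambda_c$ to $\mathsf{Gam}(C\hat\alpha+n^*_\bullet,\hat\beta+\hat t^*)$ and use the plug-in quantile at level
$$\hat p^*=\Phi\left\{z_p\sqrt{\frac{(\hat\beta+\hat t^*)(\hat t^*+t^+)}{\hat t^*(\hat\beta+\hat t^*+t^+)}}\right\}.$$
They observed numerically that $n_\bullet^*/(C\hat t^*)\approx\hat\alpha/\hat\beta$. By Lemma 1 this is an identity.

**Corollary 2.** Assume (ML), with $G$ and $B$ fixed, $C\le Bn$ and no opening after the census. Then $\mathbb P(N^+_\bullet\le\hat q_{\hat p^*})\to p$ as $n,\mu\to\infty$. The same holds for $T^+$, with $t^+$ replaced by $n_\bullet^+/(C\hat m)$ in $\hat p^*$.

### 3.2 Optimality

The corrected predictor still has a random conditional coverage. We next show that no calibrated predictor can reduce this randomness, even if the gamma shape is known. Competing predictors may be randomised, in which case the conditional coverage is also conditional on the randomisation.

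**Theorem 3.** Let $G$ be gamma with known shape $\alpha$ and mean $m$. Fix $m_0$, $p$ and $B$. Consider a sequence of problems for which, at $m=m_0$, (2) holds, $n,\mu\to\infty$ and $a\to a_0\in(0,\infty)$. Put $\mathcal M_A=\{m:|m/m_0-1|\le A/\sqrt n\}$.

For either objective, let $P$ be the conditional coverage of any predictor such that $\sup_{\mathcal M_A}|\mathbb E_mP-p|\to0$ for every $A$. Then, for every continuous convex $f$ on $[0,1]$,
$$\lim_{A\to\infty}\liminf_{n\to\infty}\ \sup_{m\in\mathcal M_A}\mathbb E_mf(P)\ \ge\ \mathbb Ef\left(\Phi\left\{a_0Z+\sqrt{1+a_0^2}\,z_p\right\}\right).$$
The corrected predictor under (MM) attains equality.

Thus dropping the gamma assumption costs nothing, to first order, when that assumption is true.

The rate in Theorem 2 is also sharp. A lower bound needs some accuracy requirement, because a coin toss between $-\infty$ and $+\infty$ has exact coverage.

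**Theorem 4.** Fix $\kappa\in(0,1]$, $A>0$ and $p\in(0,1)$, and let $\pi=\min(p,1-p)$. Let $C_0$ centres open at time $-1$ and $\lceil6/\pi\rceil C_0$ at time $0$. Let $U$ be $N_\bullet^+$ with $t^+=1$, or $T^+$ with $n^+_\bullet=C$.

Let $\hat U$ be any predictor, possibly randomised, such that $\mathbb P(|\hat U/U-1|>A/\sqrt{C_0})\le\pi/4$ when all rates equal $1$. Then, for large $C_0$,
$$\sup\big\{|\mathbb P_G(U\le\hat U)-p|:\ 1\le m\le2,\ \mathbb E\lambda_1^{2+\kappa}\le2\big\}\ \ge\ \delta\, C_0^{-\kappa/2},$$
where $\delta>0$ depends only on $\kappa$, $A$ and $p$.

Here $n$ and $\mu$ are both of order $C_0$. By Corollary 1, the corrected predictor meets the accuracy requirement for large $A$. Theorems 2 and 4 therefore show that the minimax coverage error is of exact order $n^{-\kappa/2}$. Theorems 3 and 4 are proved in Appendices B and C.

## 4 Comparison with published simulations

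MS simulate plug-in 90% intervals for $N_\bullet^+$ with $\alpha=2$, $\beta=C=150$ and $t^+=400-t$. In their scenario (1) the $t_c$ are uniform on $[0,t]$, so (3) gives $t^*\to t/\log(1+t/\beta)-\beta$. In scenario (2) half of the $t_c$ equal $t$ and half equal $0$, so $t^*=\beta t/(2\beta+t)$. Theorem 1 predicts a coverage of $2\Phi(z_{0.95}b_0/b_1)-1$.

| $t$ | (1), theory | (1), MS | (2), theory | (2), MS |
|---|---|---|---|---|
| 50 | 52.9% | 49.3% | 50.9% | 48.1% |
| 200 | 78.0% | 77.6% | 73.0% | 71.1% |
| 350 | 87.4% | 87.1% | 84.6% | 84.2% |

The agreement improves with $n$, which is about $t$ in these designs.

## 5 Discussion

Calibrated recruitment prediction requires neither a common opening time nor gamma rates. It is enough to weight the centres by $h_c$ and to add one term to the predictive variance.

Our constants are not numerically explicit. Like the limit in MS, the bounds treat the expected past recruitment per centre as bounded, so they do not address a few centres observed for a very long time. Theorem 3 concerns gamma rates; for other distributions and unequal exposures, a nonlinear predictor may have less dispersed coverage. Time-dependent rates and uncertain opening times are not treated.

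## References

Anisimov, V. (2011). Statistical modeling of clinical trials (recruitment and randomization). *Comm. Statist. Theory Methods* 40.

Anisimov, V. and Fedorov, V. (2007). Modelling, prediction and adaptive adjustment of recruitment in multicentre trials. *Stat. Med.* 26.

Anisimov, V. and Henderson, T. (2026). Adaptive stopping and forecasting of screening, rescreening and randomisation in multicentre clinical trials. arXiv:2610.39071.

Asmussen, S. and Rosiński, J. (2001). Approximations of small jumps of Lévy processes with a view towards simulation. *J. Appl. Probab.* 38.

Bahadur, R. and Savage, L. (1956). The nonexistence of certain statistical procedures in nonparametric problems. *Ann. Math. Statist.* 27.

Bühlmann, H. and Straub, E. (1970). Glaubwürdigkeit für Schadensätze. *Mitt. Verein. Schweiz. Versicherungsmath.* 70.

Chen, L. H. Y. and Shao, Q.-M. (2001). A non-uniform Berry–Esseen bound via Stein's method. *Probab. Theory Related Fields* 120.

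Hájek, J. (1970). A characterization of limiting distributions of regular estimates. *Z. Wahrsch. Verw. Gebiete* 14.

Johnson, G. S. (2020). Tolerance and prediction intervals for non-normal models. arXiv:2011.11583.

McDonald, D. (1979). On local limit theorem for integer valued random variables. *Theory Probab. Appl.* 24.

Mountain, R. and Sherlock, C. (2022). Recruitment prediction for multicenter clinical trials based on a hierarchical Poisson–gamma model: asymptotic analysis and improved intervals. *Biometrics* 78. arXiv:1912.09790.

Tian, Q., Meng, F., Nordman, D. and Meeker, W. (2022). Predicting the number of future events. *J. Amer. Statist. Assoc.* 117.

Urbas, S., Sherlock, C. and Metcalfe, P. (2022). Interim recruitment prediction for multi-center clinical trials. *Biostatistics* 23.

Zhang, C.-H. (2005). Estimation of sums of random variables: examples and information bounds. *Ann. Statist.* 33.

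# Appendices

## A Proof of Theorems 1 and 2

Rescale time so that $m=1$. Constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $B$. We have $\varepsilon\gtrsim\min(1,n^{-1/2})$. We may assume that $\varepsilon$ is below a small constant, and hence that $n$ is large.

We use two standard facts.

* **(F1)** If $U_c$ are independent and centred, with total variance $1$, then $d_K(\sum U_c,Z)\le4.1\sum\mathbb E[U_c^2\min(1,|U_c|)]$ (Chen and Shao, 2001).
* **(F2)** Suppose an infinitely divisible law has variance $\sigma^2$ and a Lévy measure with third absolute moment at most $\chi\sigma^2$. Then it is within $O(\chi/\sigma)$ in $d_K$ of the normal law with the same mean and variance. This is the Berry–Esseen theorem applied to convolution roots (see Asmussen and Rosiński, 2001). Its $p$-quantile is therefore its mean plus $z_p\sigma+O(\chi)$; when $\chi/\sigma$ is not small, this follows from Chebyshev's inequality.

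### A.1 Preliminaries

Put $n_2=\sum t_c^2$, $\rho=(n_2/n)^{1/2}$ and $\bar u=\tau+1/\rho$. Then $n/C_0\le\rho^2\le B$. Throughout, $0\le u\le\bar u$, so $u\rho\lesssim1$. By Jensen's inequality and direct differentiation,
$$X(u)\asymp n,\qquad \sum_{t_c>0}h_c(u)\asymp C_0,\qquad |X'|+|X''|\lesssim n_2 .$$

Call a vector $w$ *admissible* if, for some $s$, $0\le w_c\le s$ with $w_c=s$ whenever $t_c>0$. Both $w(r)$ and $w(r')-w(r)$ are admissible for $r'\ge r$. We extend $W,Q,V_j,\hat v_j$ to admissible vectors and put $\omega=W/\sqrt n$. From (1) and $\sum w_ch_c\asymp W$,
$$s\le W/C_0,\qquad Q\le sW\le\rho^2\omega^2,\qquad us^2C_0\lesssim V_0\le V_1\asymp\omega^2.\tag{4}$$
This proves that $a^2\asymp\mu/n$.

**Uniform control in $u$.** Let $Y_c=N_c-t_c$, so that $\mathbb EY_c^2\lesssim t_c$. Let $\mathcal H$ be the Sobolev space of functions on $(0,\infty)$ that are square integrable together with their first two derivatives. Put
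$$e_c=(n^{-1/2},\,n_2^{-1/2}h_c')\in\mathbb R\oplus\mathcal H.$$
Then $\|e_c\|^2\lesssim1/n+t_c/n_2\lesssim1/n_2$, and $\xi=1+\|\sum Y_ce_c\|$ satisfies $\mathbb E\xi^2\lesssim1$.

For $Y(u)=\sum Y_ch_c(u)$, the Sobolev inequality gives $|Y'|+|Y''|\lesssim\sqrt{n_2}\,\xi$. Integrating from $0$ gives $|Y|\lesssim\sqrt n\,\xi$. Since $\hat m(u)-1=Y/X$,
$$|\hat m(u)-1|\lesssim\xi/\sqrt n,\qquad |\hat m'(u)|+|\hat m''(u)|\lesssim\rho\xi/\sqrt n.\tag{5}$$

**Negligible variables.** Let $\mathcal F$ be generated by all $\lambda_c$ and $\max(N_c,1)$. Split the centres into fixed sets $I_1,I_2$, each with $\sum_{I_i}t_c\ge n/3$. Let $\mathcal F_i$ be generated by $\mathcal F$ and $(N_c)_{c\in I_i}$.

The symbol $\Xi$ denotes a variable $1+\Xi_1+\Xi_2$, where $\Xi_i\ge0$ is $\mathcal F_i$-measurable and $\mathbb E\Xi_i^2\lesssim1$. It may change from line to line. Splitting the sum over $I_1$ and $I_2$ gives $\xi\le\Xi$. The same argument applies to any centred Hilbert-valued sum over centres whose total variance is $O(1)$.

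We work off an exceptional event $\mathcal E$ of probability $O(\varepsilon)$, which is enlarged finitely many times. In particular, $\varepsilon\Xi$ may be assumed small. Call $R$ *negligible* if, off $\mathcal E$, $|R|\le R_1+R_2$, where $R_i\ge0$ is $\mathcal F_i$-measurable and $\mathbb ER_i\lesssim\varepsilon$. For example, $\varepsilon\Xi^2$ is negligible.

**Changing the horizon.** Order the centres by opening time. The slope $d\Lambda/dW$ is always the average of the first $i$ rates, for some $i\ge C_0$. Doob's inequality for this reversed martingale gives, simultaneously for all $r,r'\geq0$,
$$\Lambda(r')-\Lambda(r)=\{W(r')-W(r)\}\{1+O(\Xi/\sqrt n)\}.\tag{6}$$

### A.2 The estimators

Put $D_c=N_c(N_c-1)1\{N_c\le\sqrt n\}/n_2$ under (MM), and $D_c=0$ under (ML). Let $\Delta=\sum(D_c-\mathbb ED_c)$, which is $\mathcal F$-measurable. Let $\psi(x)=\min(|x|,x^2)$, and note that $\psi(x+x')\le4x^2+2|x'|$.

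**Lemma 2.** Off $\mathcal E$, we have $\rho|\hat\tau-\tau-\Delta|\le\varepsilon\Xi$ and $\hat\tau\le\bar u$. Moreover, $\Delta=\Delta_1+\Delta_2$, where both terms are $\mathcal F$-measurable and
$$\rho\,\mathbb E[\Delta_1^2\xi^2+|\Delta_2|\xi]\lesssim\varepsilon.\tag{7}$$
In particular, $\rho\psi(\hat\tau-\tau)$ is negligible.

*Proof under (MM).* Let $g(x)=\min(1,x/\sqrt n)$. By concavity,
$$\mathbb E[N_c(N_c-1)g(N_c)\mid\lambda_c]=\lambda_c^2t_c^2\,\mathbb E[g(N_c+2)\mid\lambda_c]\le\lambda_c^2t_c^2\,g(B\lambda_c+2).$$
Therefore
$$n_2^{-1}\sum_c\mathbb E\big[N_c(N_c-1)\{g(N_c)+g(\lambda_c)\}\big]\lesssim\varepsilon.\tag{8}$$
It follows that $\mathbb P(\max N_c>\sqrt n)\lesssim\varepsilon$ and $\sum\mathbb ED_c=1+\tau+O(\varepsilon)$.

Write $D_c=D_{c1}+D_{c2}$ according as $N_c\le\sqrt{n_2}$ or not, and let $\Delta_1,\Delta_2$ be the corresponding centred sums. By (8),
$$\sum_c\mathbb E[D_{c1}^2+D_{c2}]\le\sum_c\mathbb E[D_cN_c]/\sqrt{n_2}\lesssim\varepsilon/\rho.$$
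When $D_c\ne0$ we have $\|Y_ce_c\|\lesssim N_c/\sqrt{n_2}$. Separating centre $c$ from $\xi$ therefore gives
$$\mathbb E[|\Delta_2|\xi]\lesssim\sum_c\mathbb E[D_{c2}(1+N_c/\sqrt{n_2})]\lesssim\varepsilon/\rho.$$
With $d_c=D_{c1}-\mathbb ED_{c1}$, expanding the squares gives
$$\mathbb E\Big[\Delta_1^2\big\|\textstyle\sum Y_ce_c\big\|^2\Big]\le3\sum\mathbb Ed_c^2\sum\mathbb E\|Y_ce_c\|^2+\sum\mathbb E[d_c^2\|Y_ce_c\|^2]\lesssim\sum\mathbb ED_{c1}^2,$$
because $\|Y_ce_c\|\lesssim1$ when $D_{c1}\ne0$. This proves (7). By Markov's inequality, we may assume $\rho|\Delta|\le1/2$.

Let $S=\sum N_c(N_c-1)/n_2$. Off $\mathcal E$, we have $S-1=\tau+\Delta+O(\varepsilon)$, $\rho S\lesssim1$ and $|\bar m-1|\le\xi/\sqrt n\le1/2$. Hence $\rho|\hat\tau-(S-1)_+|\lesssim\xi/\sqrt n$.

It remains to bound $(1-S)_+$. Put $U_c=N_c(N_c-1)(2\lambda_c-1)_+/\lambda_c^2$, with $0/0=0$. Then $U_c\le N_c(N_c-1)$, $\mathbb EU_c\ge t_c^2$ and $\mathbb EU_c^2\lesssim t_c^2\,\mathbb E(1+\lambda_c^2)$. Thus
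$$\rho(1-S)_+\le\frac{\rho}{n_2}\Big|\sum_c(U_c-\mathbb EU_c)\Big|\le\Xi/\sqrt n.$$
This proves the first assertion, and $\hat\tau\le\bar u$ follows from $\rho|\Delta|\le1/2$.

*Proof under (ML).* Here $C_0\asymp n\asymp n_2$. Parametrise by $\theta=(m',\phi)$, the mean and the reciprocal shape, with true value $\theta_0=(1,\tau)$. With $x=m't_c$, the mass function of $N_c$ is
$$p_c(k;\theta)=\frac{x^k}{k!}(1+\phi x)^{-k-1/\phi}\prod_{i<k}(1+i\phi),$$
which extends smoothly to $\phi=0$. Let $\ell(\theta)=\sum_{t_c>0}\log p_c(N_c;\theta)$.

The summands of $\ell(\theta_0)$ have bounded second moments, so $\ell(\theta_0)\ge-O(n)$ with probability $1-O(1/n)$. At least $n/(2B)$ centres have $t_c\ge1/(2B)$. With probability $1-O(1/n)$, a fixed fraction of these have $N_c=1$. For such a centre, $p_c(1;\theta)\le\min(x,1/\phi)$, and $p_c(1;\theta)\to0$ as $x\to\infty$ uniformly for bounded $\phi$. All other summands of $\ell$ are non-positive. Hence, off $\mathcal E$, the maximum is attained, and every maximiser lies in a compact rectangle $\Theta\subset(0,\infty)\times[0,\infty)$ that depends only on $B$ and contains $\theta_0$.

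On $\Theta$, the derivatives of $\log p_c$ of orders one to three are $O(1+N_c^4)$, and all moments of $N_c$ are bounded. The Sobolev inequality on $\Theta$ therefore gives $\sup_\Theta|\nabla(\ell-\mathbb E\ell)|\le\sqrt n\,\Xi$.

The Kullback–Leibler divergence $\mathrm{KL}_c$ between $p_c(\cdot;\theta_0)$ and $p_c(\cdot;\theta)$ dominates the squared Hellinger distance. By Cauchy–Schwarz, any statistic $U$ of $N_c$ satisfies
$$(\mathbb E_\theta U-\mathbb E_{\theta_0}U)^2\le2\,\mathrm{KL}_c\,(\mathbb E_\theta U^2+\mathbb E_{\theta_0}U^2).$$
Taking $U=N_c$ and $U=N_c(N_c-1)$ gives $\mathrm{KL}_c\gtrsim t_c^2|\theta-\theta_0|^2$. Thus $\ell(\hat\theta)\ge\ell(\theta_0)$ forces $|\hat\theta-\theta_0|\le\Xi/\sqrt n$. Since $\hat\tau=\hat m\hat\phi$, the lemma follows. ∎

### A.3 Normal approximation

Fix $s$, and write $\sigma_j^2=V_j(\tau,s)$. By (4), $\sigma_1\asymp\omega$.

**Lemma 3.** Let $\gamma$ be deterministic with $|\gamma|\lesssim\rho$, and put
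$$L(u)=\{\hat m(u)W-\Lambda(s)\}/\sigma_1+\gamma(u-\tau).$$
If $R$ is negligible, then $d_K(L(\hat\tau)+R,Z)\lesssim\varepsilon$.

The proof uses the fact that $\Delta$ does not distinguish a count of zero from a count of one. This leaves independent Bernoulli variables with which to smooth, in the spirit of Bernoulli-part arguments (McDonald, 1979).

*Proof.* Let $u^\circ$ be the point of $[0,\bar u]$ nearest to $\tau+\Delta$. It is $\mathcal F$-measurable. By Lemma 2, off $\mathcal E$, both $\rho|u^\circ-\hat\tau|$ and $\rho|u^\circ-\tau-\Delta|$ are at most $\varepsilon\Xi$. By (5), $|L'|+|L''|\lesssim\rho\xi$. Hence $L(\hat\tau)-L(u^\circ)$ is negligible, and we absorb it into $R$.

*Step 1: removing $R$.* Given $\mathcal F$, the $N_c$ are independent, and each is either constant or Bernoulli with odds $\lambda_ct_c$. The conditional variances $\eta_c\le1/4$ are independent. Jensen's inequality under the size-biased law of $\lambda_c$ gives
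$$t_c\ge\mathbb E\eta_c=\mathbb E\frac{\lambda_ct_ce^{-\lambda_ct_c}}{1+\lambda_ct_c}\ge t_c\,\mathbb E[\lambda_ce^{-2B\lambda_c}]\ge t_ce^{-2B(1+\tau)}.$$

The coefficient of $N_c$ in $L(u)$ is $l_c(u)=Wh_c(u)/\{\sigma_1X(u)\}\asymp h_c(u)/\sqrt n$. By Jensen's inequality, $\sum_{I_i}l_c^2\,\mathbb E\eta_c\asymp1$. For every $u$, $l_c(u)$ is monotone in $t_c$. Summation by parts and Doob's inequality therefore give
$$\mathbb E\sup_u\Big|\sum_{c\in I_i}l_c(u)^2(\eta_c-\mathbb E\eta_c)\Big|^2\lesssim1/n.\tag{9}$$
So, outside an $\mathcal F$-measurable event of probability $O(1/n)$, each of $I_1$ and $I_2$ contributes a conditional variance of order $1$.

Apply (F1) to the Bernoulli variables outside $I_i$. For every $x$ this gives
$$\mathbb P(|L(u^\circ)-x|\le2R_i\mid\mathcal F_i)\lesssim R_i+n^{-1/2}.$$
Consequently $\mathbb P(L(u^\circ)+R\le x)=\mathbb P(L(u^\circ)\le x)+O(\varepsilon)$.

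*Step 2: replacing $u^\circ$ by $\tau$.* Put
$$M(u)=\mathbb E[L(u)\mid\mathcal F],\qquad \varsigma(u)^2=\sum_c l_c(u)^2\,\mathbb E\eta_c,\qquad J(u)=\Phi\left\{\frac{x-M(u)}{\varsigma(u)}\right\}.$$
By (F1) and (9), $\mathbb P(L(u)\le x)=\mathbb EJ(u)+O(n^{-1/2})$, both for $u=u^\circ$ and for $u=\tau$.

Let $\tilde\xi=\mathbb E[\xi\mid\mathcal F]$. We have $\varsigma\asymp1$, $|\varsigma'|+|\varsigma''|\lesssim\rho$ and $|M'|+|M''|\lesssim\rho\tilde\xi$. Hence $|J'|\lesssim\rho\tilde\xi$ and $|J''|\lesssim\rho\tilde\xi^2$, uniformly in $x$. Since $|u^\circ-\tau|\le|\Delta|$,
$$|J(u^\circ)-J(\tau)-\Delta J'(\tau)|\lesssim\rho\psi(\Delta\tilde\xi)+\rho|u^\circ-\tau-\Delta|\tilde\xi.$$
Off $\mathcal E$, the last term is at most $\varepsilon\Xi\tilde\xi$. On $\mathcal E$, it is at most $\rho|\Delta|\tilde\xi\le\rho+\rho\psi(\Delta\tilde\xi)$. By (7) and conditional Jensen, the right side has expectation $O(\varepsilon)$.

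It remains to bound $\mathbb E[\Delta J'(\tau)]$. Write $M(\tau)=\sum M_c$ and $M'(\tau)=\gamma+\sum M_c'$, where
$$M_c=l_c(\tau)\mathbb E[Y_c\mid\mathcal F]-w_c(\lambda_c-1)/\sigma_1,\qquad M'_c=l'_c(\tau)\mathbb E[Y_c\mid\mathcal F].$$
These are centred functions of $(\lambda_c,N_c)$, and their coefficients are $O(n^{-1/2})$ by (4).

Let $J_c$ be $J'(\tau)$ computed with $M_c$ and $M'_c$ deleted. Then $J_c$ is independent of $D_c$, and
$$|J'(\tau)-J_c|\lesssim\{|M_c'|+\min(1,|M_c|)\}\,\{1+|M'(\tau)-M_c'|\}.$$
The second factor is independent of centre $c$ and has bounded mean. The first is $O\{(1+N_c)/\sqrt n+g(\lambda_c)\}$. Hence, by (8),
$$|\mathbb E[\Delta J'(\tau)]|\lesssim\sum_c\mathbb E\big[|D_c-\mathbb ED_c|\{(1+N_c)/\sqrt n+g(\lambda_c)\}\big]\lesssim\varepsilon.$$
Thus $\mathbb P(L(u^\circ)\le x)=\mathbb P(L(\tau)\le x)+O(\varepsilon)$.

*Step 3: the linear statistic.* By Lemma 1, $L(\tau)$ has variance $1$. It is the sum of the independent centred variables
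$$l_c(\tau)(N_c-\lambda_ct_c)+k_c(\lambda_c-1),\qquad k_c=l_c(\tau)t_c-w_c/\sigma_1 .$$
Here $|k_c|\lesssim n^{-1/2}$, $\sum k_c^2\lesssim1$ and $\mathbb E|N_c-\lambda_ct_c|^3\lesssim\mathbb E[\lambda_ct_c+(\lambda_ct_c)^{3/2}]\lesssim t_c$. So (F1) gives $d_K(L(\tau),Z)\lesssim\varepsilon$. ∎

We next incorporate the estimated variance.

**Lemma 4.** Off $\mathcal E$, $\hat v_j^{1/2}\lesssim W/\sqrt n$ for all admissible vectors simultaneously. Further, let $y$ be a deterministic function on $[0,\infty)$, continuous at $0$, with $|y'(\sigma)|+\sigma|y''(\sigma)|\lesssim1$ for $\sigma>0$. For either sign and any negligible $R$, the variable
$$Z^*=\frac{\pm\{\hat mW(s)-\Lambda(s)\}+y(\hat v_j(s)^{1/2})-y(\sigma_j)}{\sigma_1}+R$$
satisfies $d_K(Z^*,Z)\lesssim\varepsilon$.

*Proof.* We first show that, for every admissible vector,
$$|\hat v_j^{1/2}-V_j(\hat\tau)^{1/2}|\lesssim\omega\xi/\sqrt n.\tag{10}$$
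For $j=1$ this follows from (4) and (5). For $j=0$,
$$\hat v_0=\hat mV_0(\hat\tau)+\hat\tau^2s^2\sum_c h_c(\hat\tau)^2(N_c-\hat mt_c).$$
Since $h_c^2=h_c+uh_c'$, the last sum is $O(\sqrt n\,\xi)$. By (4), the second term changes the square root by at most a constant times
$$\hat\tau^{3/2}s\,(n/C_0)^{1/2}\xi\le(\hat\tau n/C_0)^{3/2}\,\omega\xi/\sqrt n .$$
As $\hat\tau n/C_0\lesssim1$, this proves (10), and hence the first assertion.

Now fix $s$, and put $\vartheta=\min(1,\rho\omega/\sigma_j)$. The derivatives in $u$ satisfy $|V_j'|+|V_j''|\lesssim\vartheta\sigma_j^2$. For $j=1$, they are $O(\rho^2\omega^2)$ by (1) and (4). For $j=0$, they are $O(Q)$, and $Q\lesssim\min(\sigma_0^2,\rho^2\omega^2)$ because $\tau\ge1/B$.

Hence $x=V_j(\hat\tau)/\sigma_j^2-1\ge-1$ satisfies
$$|x|\lesssim\vartheta|\hat\tau-\tau|,\qquad x=V_j'(\tau)(\hat\tau-\tau)/\sigma_j^2+O\{\vartheta\psi(\hat\tau-\tau)\}.$$
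The assumption on $y$ gives $y(\sigma_j\sqrt{1+x})=y(\sigma_j)+\sigma_jy'(\sigma_j)x/2+O\{\sigma_j\psi(x)\}$. Together with (10), this yields
$$\{y(\hat v_j^{1/2})-y(\sigma_j)\}/\sigma_1=\gamma(\hat\tau-\tau)+O\{\rho\psi(\hat\tau-\tau)+\xi/\sqrt n\}\tag{11}$$
for a deterministic $\gamma$ with $|\gamma|\lesssim\rho$. The remainder is negligible by Lemma 2, so Lemma 3 applies. ∎

### A.4 Objective One

Here $\mu=W$. The law of $\widetilde N(s)$ satisfies (F2) with $\chi=1+2\hat v_j/(\hat m\mu)\lesssim1+\mu/n$. Also $\sqrt\mu\,|\hat m-1|\le1+\mu\Xi^2/n$. Therefore
$$\hat q_p=\hat m\mu+z_p\sqrt{\mu+\hat v_j}+O(1+\omega\Xi^2/\sqrt n).\tag{12}$$
Lemma 4 with $y(\sigma)=z_p\sqrt{\mu+\sigma^2}$ gives
$$(\hat q_p-\Lambda)/\sqrt\mu=aZ^*+b_jz_p+O(\mu^{-1/2}).$$

By (6), $|\Lambda/\mu-1|\le\Xi/\sqrt n$. Applying (F2) to $\mathsf{Po}(\Lambda)$,
$$P_p=\Phi\{(\hat q_p-\Lambda)/\sqrt\mu\}+O(\mu^{-1/2}+\Xi/\sqrt n).\tag{13}$$
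Thus $\mathbb E|P_p-\Phi(aZ^*+b_jz_p)|\lesssim\varepsilon+\mu^{-1/2}$. Monotone maps do not increase $d_K$, and $d_W\le d_K$ for laws on $[0,1]$. This proves Theorem 1 for Objective One. Taking expectations with $j=1$ proves the first part of Theorem 2.

### A.5 Objective Two

Write $k=n_\bullet^+=\mu$. Let $\Gamma\sim\mathsf{Gam}(k,1)$ be independent of $Z$, with distribution function $H$. Then $H'\lesssim k^{-1/2}$ and $P_p=H(\Lambda(\hat r_p))$. Put $F(x,\sigma)=\mathbb P(\Gamma+\sigma Z\le x)$, and define $y(\sigma)$ by $F(y(\sigma),\sigma)=p$.

We first check that $y$ satisfies the condition of Lemma 4. The density of $\Gamma+\sigma Z$ is log-concave. It is therefore $\gtrsim(k+\sigma^2)^{-1/2}$ between the quantiles of orders $1/(2B)$ and $1-1/(2B)$.

Consider the partial derivatives of $F$ of order $i=1,2$. The form $F=\mathbb E\Phi\{(x-\Gamma)/\sigma\}$ bounds them by $O(\sigma^{-i})$. The form $F=\mathbb EH(x+\sigma Z)$ bounds them by $O(k^{-1/2}\sigma^{1-i})$, if the first derivative is placed on $H$ and the second on the normal kernel. Implicit differentiation now gives $|y'|+\sigma|y''|\lesssim1$. Also, by (F2) with $\chi=2$,
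$$y(\sigma)=k+z_p\sqrt{k+\sigma^2}+O(1).\tag{14}$$

By Lemma 4, the gamma law defining $\widetilde N(r)$ has shape $\gtrsim n$ for every $r>0$. Hence $\mathbb P(\widetilde N(r)\ge k)$ is continuous in $r$ with limits $0$ and $1$, and it equals $p$ at $\hat r_p$. This is the probability that the mixing variable exceeds an independent copy of $\Gamma$.

Put $\hat\nu=\hat mW(\hat r_p)$ and $\hat\sigma^2=\hat v_j(\hat r_p)$. Applying (F2) to the mixing variable gives $|F(\hat\nu,\hat\sigma)-p|\lesssim n^{-1/2}$. Therefore
$$|\hat\nu-y(\hat\sigma)|\lesssim(\sqrt k+\hat\sigma)/\sqrt n.$$
Let $\bar\omega=\sqrt k+\omega$, where $\omega=k/\sqrt n$. Since $\hat\sigma\lesssim\hat\nu/\sqrt n$, (14) implies first that $\hat\nu\lesssim k$ and then that $|\hat\nu-k|\lesssim\bar\omega$. By (5), $|W(\hat r_p)-k|\le\bar\omega\Xi$.

As a function of $w$, $\hat v_j$ is a non-negative quadratic form, so its square root is a seminorm. One of $\pm\{w(\hat r_p)-w(s)\}$ is admissible. Lemma 4 therefore gives $|\hat\sigma-\hat v_j(s)^{1/2}|\le\bar\omega\Xi/\sqrt n$. By (5) and (6),
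$$\Lambda(\hat r_p)-\Lambda(s)=\hat\nu-\hat mk+O(\bar\omega\Xi^2/\sqrt n).$$
Combining these estimates,
$$\Lambda(\hat r_p)=\Lambda(s)-\hat mk+y(\hat v_j(s)^{1/2})+O(\bar\omega\Xi^2/\sqrt n).\tag{15}$$

By Lemma 4, the right side equals $y(\sigma_j)+\sigma_1Z^*+O(\sqrt k\,\Xi^2/\sqrt n)$. Since $H'\lesssim k^{-1/2}$,
$$d_W\big(P_p,\ H\{y(\sigma_j)+\sigma_1Z\}\big)\lesssim\varepsilon.$$
For $j=1$, the second variable has mean $F(y(\sigma_1),\sigma_1)=p$. This completes Theorem 2. For either $j$, (14) and (F2) show that it differs from $\Phi(aZ+b_jz_p)$ by $O(k^{-1/2})$. This completes Theorem 1. ∎

### A.6 Proof of the corollaries

By (F2), $q_p=\Lambda+z_p\sqrt\Lambda+O(1)$ and $\Lambda(r_p)=k+z_p\sqrt k+O(1)$. Comparison with (12) and (15) gives the stated relative errors for $\hat q_p$ and $\Lambda(\hat r_p)$. Since $\Lambda(\cdot)$ is convex and vanishes at $0$, we have $|\hat r_p/r_p-1|\le|\Lambda(\hat r_p)/\Lambda(r_p)-1|$. This proves Corollary 1(i).

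In part (ii), $\sigma_j\asymp\omega$; for $j=0$ this uses $Q\ge W^2/C$. Lemma 2 and (11), with $y(\sigma)=\sigma$, give $\hat v_j(s)/\sigma_j^2\to1$ in probability. Subtracting (12) at two levels proves (ii) for Objective One. For Objective Two, subtract (15) at two levels and use (14) and (6).

In Corollary 2, $\hat t^*=\hat mCs^2/\hat v_0(s)-\hat\beta=t^*+o_P(1)$, and $t^*\asymp1$. By (3), $\hat p^*=\Phi(z_pb_1/b_0)+o_P(1)$, with $b_1/b_0\asymp1$. The quantiles are monotone in their level, so we may bracket $\hat p^*$ between arbitrarily close deterministic levels. By Theorem 1, with a larger $B$ if necessary, the coverage at a deterministic level $p'$ is $\Phi(z_{p'}b_0/b_1)+o(1)$. The result follows. ∎

## B Proof of Theorem 3

We use the Bayesian approach to convolution theorems; compare Hájek (1970) and Zhang (2005). Scale so that $m_0=1$. Evaluate $s$, $h_c$, $X$ and $\sigma_j$ at $m_0$, where $\tau=1/\alpha$.

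Let $m=\exp(\theta/\sqrt X)$, with $\theta$ uniform on $[-A,A]$. Eventually $m\in\mathcal M_{A'}$ for some $A'=O(A)$, so it suffices to bound $\mathbb Ef(P)$ under this mixture. Given the counts, the arrival times carry no information, so they count as randomisation.

Up to a constant, the log-likelihood is
$$\sum_c\{N_c\log m-(N_c+\alpha)\log(1+\tau mt_c)\}.$$
Its derivative in $\theta$ at $0$ is $\zeta=\sum h_cY_c/\sqrt X$. Its second derivative is
$$-X^{-1}\sum_c\frac{mt_c(1+\tau N_c)}{(1+\tau mt_c)^2}=-1+o_P(1),$$
uniformly in $\theta$. The posterior of $\theta$ is therefore within $o_P(1)$, in total variation, of $\mathsf N(\zeta,1)$ conditioned on $[-A,A]$.

We have $\limsup\mathbb E(\zeta-\theta)^2\le1$ and $\mathbb P(|\theta|>A-\sqrt A)=A^{-1/2}$. So removing this conditioning costs $O(A^{-1/2})+o(1)$ in expected total variation.

Given $\theta$ and the data, the rates are independent $\mathsf{Gam}(\alpha+N_c,\alpha/m+t_c)$ variables. Uniformly in $\theta$, the conditional law of $\Lambda(s)$ has variance $\sigma_0^2\{1+o_P(1)\}$ and is asymptotically normal, by (F2) with $\chi\lesssim s$. Its mean is
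$$\sum_c\frac{w_cm(1+\tau N_c)}{1+\tau mt_c}=\sum_cw_ch_c(1+\tau N_c)+\theta\,\frac{\sum_cw_ch_c}{\sqrt X}+o_P(\omega).$$
Now integrate over $\theta$. There is a statistic $S$ such that the conditional law of $Z_n=\{\Lambda(s)-S\}/\sigma_1$, given the data, has expected Kolmogorov distance $O(A^{-1/2})+o(1)$ from $\mathsf N(0,1)$.

We claim that any predictor has
$$P=\Phi(\pm a_0Z_n+U_n)+o_P(1),$$
where $U_n$ depends only on the data and the randomisation. For Objective One this follows from (13), which holds for any predicted value. For Objective Two, (6) gives
$$\frac{\Lambda(\hat r)-k}{\sqrt k}=\frac{\Lambda(s)-k}{\sqrt k}+\frac{W(\hat r)-k}{\sqrt k}\{1+o_P(1)\}.$$
The first term is $O_P(1)$. Dropping the factor $1+o_P(1)$ therefore changes $\Phi$ of this expression by $o_P(1)$, and the claim follows from (F2).

Put $\Psi(y)=\mathbb Ef\{\Phi(a_0Z+y)\}$ and $\Pi(y)=\Phi(y/\sqrt{1+a_0^2})$. Up to errors $O(A^{-1/2})+o(1)$, with constants depending on $f$,
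$$\mathbb Ef(P)=\mathbb E\Psi(U_n),\qquad p=\mathbb E\Pi(U_n).$$
For smooth $f$,
$$\frac{\Psi'(y)}{\Pi'(y)}=\mathbb Ef'\left\{\Phi\left(\frac{y}{1+a_0^2}+\frac{a_0Z}{\sqrt{1+a_0^2}}\right)\right\},$$
which is non-decreasing in $y$. Hence $\Psi\circ\Pi^{-1}$ is convex. By uniform approximation, this holds for every continuous convex $f$. Jensen's inequality, followed by $n\to\infty$ and $A\to\infty$, gives the lower bound $\Psi(\Pi^{-1}(p))$, as required.

Finally, $a\to a_0$ uniformly on $\mathcal M_A$. Indeed, $\tau$ and $W(s)$ change by relative amounts $O(A/\sqrt n)$, while $|V_1'|\lesssim\omega^2$ and $V_1^{1/2}$ is a seminorm obeying (4). Theorem 1 then gives equality for the corrected predictor. ∎

## C Proof of Theorem 4

We use a contamination argument in the style of Bahadur and Savage (1956). Let $G_0$ be the point mass at $1$. Put $L=4AC/\sqrt{C_0}$, which is of order $\sqrt{C_0}$. Let $G_1$ place mass $\eta=(1+L)^{-2-\kappa}$ at $1+L$ and the rest at $1$. Both laws belong to the stated class. The quantity $\theta=C_0\eta$ is of order $C_0^{-\kappa/2}$.

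We may assume that the coverage under $G_0$ is within $\pi/4$ of $p$. Write $U_i$ for the predicted quantity under $G_i$. By the accuracy requirement, each of the events
$$E_+=\{U_0\le\hat U\le U_0(1+A/\sqrt{C_0})\},\qquad E_-=\{U_0(1-A/\sqrt{C_0})\le\hat U<U_0\}$$
has probability at least $\pi/2$ under $G_0$.

Call a centre *fast* if its rate is $1+L$. With probability at least $1-\theta$, no observed centre is fast. On that event, couple the two models so that the data and $\hat U$ agree. Let $M$ be the number of fast new centres. It is independent of $(U_0,\hat U)$, and $\mathbb P(M\ge1)\ge\{6/\pi-o(1)\}\theta$.

For Objective One, take $U_1=U_0+\mathsf{Po}(LM)\ge U_0$. Given $M\ge1$, with probability $1-o(1)$ we have both $U_0\le2C$ and $U_1-U_0>L/2$. On $E_+$ these imply $U_1>\hat U$. So the coverage falls by at least $\{3-o(1)\}\theta-\theta$.

For Objective Two, take $U_1=U_0C/(C+LM)\le U_0$. On $E_-\cap\{M\ge1\}$ we have $U_1\le\hat U<U_0$ for large $C_0$. So the coverage rises by at least $\{3-o(1)\}\theta-\theta$.

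In both cases the coverages under $G_0$ and $G_1$ eventually differ by at least $\theta$. One of them therefore differs from $p$ by at least $\theta/2$. ∎
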